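\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmmain}{Theorem \ref{main}}
\newtheorem*{thmunram}{Theorem \ref{unramified}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Oun}{\mathcal{O}^{\mathrm{un}}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\ebar}{\overline{\eta}}
\newcommand{\Ybar}{\overline{Y}}
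\newcommand{\Cbar}{\overline{C}}
\newcommand{\phz}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\Rmu}{R^{\mathrm{cris},\mu}_{\ebar}}
\newcommand{\Xmu}{X^{\mathrm{cris},\mu}_{\ebar}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title[Minuscule crystalline deformation rings]{Minuscule $G$-valued crystalline deformation rings and affine Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levin's theorem that the Kisin resolution of a $G$-valued crystalline deformation ring of minuscule $p$-adic Hodge type is normal with reduced special fiber. We map the special fiber to an affine Schubert variety, bound the relative tangent space by semilinear algebra in characteristic $p$, and compare dimensions. The proof uses neither $(\phz,\widehat{G})$-modules nor the theorem of Pappas and Zhu on local models. It also removes the hypothesis on the fundamental group from Levin's smoothness theorem for unramified fields.
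\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

Automorphy lifting theorems depend on information about the components of local deformation rings at $p$. For flat deformations, Kisin \cite{MFFGS} obtained such information by replacing the deformation ring with a projective scheme over it whose singularities can be described. Levin \cite{Levin} did the same for representations valued in a reductive group. The purpose of this paper is to give a short proof of Levin's main theorem.

Let $\La$ be the ring of integers of a finite extension $F/\Qp$, with residue field $\F$, and let $G$ be a connected reductive group over $\La$. Fix a finite extension $K/\Qp$, a continuous representation $\ebar:\Gamma_K\to G(\F)$, and a geometric cocharacter $\mu$ of $\Res_{(K\otimes_{\Qp}F)/F}G_F$. Replacing $F$ by the reflex field, we suppose that the conjugacy class of $\mu$ is defined over $F$. The framed crystalline deformation ring of $p$-adic Hodge type $\mu$ has a resolution
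$$
\Theta:\Xmu\longrightarrow\Spec\Rmu
$$
by a moduli space of Kisin lattices (Definition \ref{defX}). Recall that $\mu$ is \emph{minuscule} if it pairs with every root to $-1$, $0$ or $1$. The following is \cite[Theorem 4.4.1]{Levin}.

\begin{thmmain}
Let $\mu$ be minuscule, and suppose that $p\nmid|\pi_1(G^{\mathrm{der}})|$. Then $\Xmu$ is normal and $\Xmu\otimes_\La\F$ is reduced.
\end{thmmain}

There is no condition on the ramification of $K$, and $p=2$ is allowed. As explained in \cite[\S4.4]{Levin}, the theorem reduces the problem of finding the components of $\Spec\Rmu[1/p]$ to a question about the closed fiber of $\Theta$. Our method also gives the second theorem of \cite{Levin}, which is proved there under the additional hypothesis $p\nmid|\pi_1(G^{\mathrm{ad}})|$.

\begin{thmunram}
Let $\mu$ be minuscule, let $K/\Qp$ be unramified, and let $p>3$. If $\Rmu$ is nonzero, it is formally smooth over $\La$.
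\end{thmunram}

Levin's proof rests on two substantial results. The first is an existence theorem: every deformation of type $\mu$ of a $G$-Kisin module carries a crystalline $(\phz,\widehat G)$-structure in the sense of Liu \cite{Liu}. The Galois action is built by successive approximation, and controlling it requires Taylor expansions, a logarithmic connection and a monodromy operator \cite[\S4.3]{Levin}. The second is the extension to Weil restrictions \cite{LevinLM} of the theorem of Pappas and Zhu \cite{PZ} on local models. A chain of deformation groupoids connects the two.

We use neither result, and we need no deformation theory of $G$-Kisin modules. The dimension of $X=\Xmu$ is known in advance from its generic fiber, so it is enough to bound $X$ from above. A Kisin lattice with a basis is described by one matrix $Y$, its \emph{period matrix}, and its Frobenius is $C=Y^{-1}\phz(Y)$. The proof has three steps.
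\begin{enumerate}
\item On the special fiber $X_\F$, the class of $C^{-1}$ lies in a product $Z$ of affine Schubert varieties. This comes from Nakayama's lemma, applied to a tower of flag bundles (Proposition \ref{degeneration}).
\item A tangent vector to $X_\F$ along which $Y$ is constant is zero. This is a comparison of two valuations (Lemma \ref{rigidity}).
\item If the point of $Z$ is constant along a tangent vector, then the variation of $Y$ satisfies an Artin--Schreier condition. Apart from changes of basis, this leaves at most $\dim G$ dimensions (Lemma \ref{count}).
\end{enumerate}
Since $Z$ is normal and $\dim X_\F=\dim Z+\dim G$, it follows that $X_\F$ and $Z$ have the same completed local rings up to formal variables.

Besides general facts on reductive groups and affine Grassmannians, we quote four things: Kisin's results for $\GL_n$ (Theorems \ref{kisin} and \ref{kisinmoduli}), a divisibility of Gee, Liu and Savitt, also for $\GL_n$ (Theorem \ref{gls}), the regularity and dimension of $\Rmu[1/p]$ (Theorem \ref{generic}), and the normality of Schubert varieties over a field (Theorem \ref{schubert}). None of these involves the minuscule condition. Levin's proof depends on all of them as well, except for the value of the dimension, which comes from the same theorem as the regularity. We do not reprove his existence theorem, which is of independent interest.

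The closest earlier argument is that of Booher and Levin \cite{BL}, who, following ideas of \cite{LLHLM}, conclude by comparing dimensions. They treat unramified $K$ in the Fontaine--Laffaille range, and they embed the resolution in a deformation space of $G$-Kisin modules by means of the $(\phz,\widehat G)$-modules with $G$-structure of \cite{Levin}. For ramified $K$ and small regular weights, Bartlett \cite{BartlettG} and Pham and Yin \cite{PY} relate special fibers of crystalline spaces to degenerations of products of flag varieties. Later classification results, such as those of \cite{Ito} and \cite{PY}, bear on the existence step, which is absent here.

The paper is arranged as follows. In \S2 we introduce period matrices and the resolution. In \S3, which involves no Galois theory, we prove the geometric statement behind step (1). In \S4 we carry out the tangent space estimate and deduce the two theorems.

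\subsection{Acknowledgments}

Several further ideas are borrowed. Trivializing a Kisin module and recording the position of its Frobenius goes back to \cite{MFFGS}. Lemma \ref{rigidity} is the first-order case of the uniqueness argument in \cite[\S4.3]{Levin}. Imposing the divisibility of Theorem \ref{gls} directly on torsion Kisin lattices is due to Bartlett \cite{Bartlett}. Lemma \ref{Gstructure} combines Kisin's argument with tensors \cite[\S1.3]{KisinShimura} with the affineness of $\GL_n/G$, which is also used in \cite[\S2.3]{Levin}. The tower in \S3 is a splitting model in the sense of Pappas and Rapoport \cite{PRsplitting}. The principle that, at special level, normality of a Schubert variety forces a degeneration to be reduced is also known; compare \cite{Richarz, PZ}.

\subsection{Notations and conventions}

We fix a closed embedding $G\subset\GL_n$ over $\La$ and a uniformizer $\varpi$ of $\La$. We write $\fg$ for the Lie algebra of $G_\F$ and $\dim G$ for its dimension. The symbol $\La'$ always denotes the ring of integers of a finite extension $F'/F$. A finite algebra is one that is finite as a module, and $\F[\eps]$ is the ring of dual numbers.

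We call $F$ \emph{large} if $G$ is split over $\La$ and $F$ contains all conjugates of $K$. In that case we fix a split maximal torus $T$ and a Borel subgroup containing it, and write $2\rho$ for the sum of the positive roots. We then represent $\mu$ by dominant cocharacters $\mu_\psi$ of $T$, indexed by the embeddings $\psi:K\to F$.

Let $k$ be the residue field of $K$, let $W=W(k)$, and let $e$ be the ramification index of $K$. Choose a uniformizer $\pi$, with Eisenstein polynomial $E=E(u)\in W[u]$. Let $\tE^+=\varprojlim_{x\mapsto x^p}\cO_{\overline K}/p$, with fraction field $\tE$. Choose compatible systems $\underline\pi,\underline\zeta\in\tE^+$ of $p$-power roots of $\pi$ and of primitive $p$-power roots of unity, and let $\Gamma_\infty\subset\Gamma_K$ be the stabilizer of $\underline\pi$. Setting $u=[\underline\pi]$ gives $\phz$-equivariant inclusions
$$
\fS=W[\![u]\!]\ \subset\ \cO_\cE\ \subset\ \Oun\ \subset\ W(\tE).
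$$
Here $\cO_\cE$ is the $p$-adic completion of $\fS[1/u]$, and $\Oun$ is the completion of its maximal unramified extension.

For a finite $\La$-algebra $A$, a subscript $A$ on one of these rings means $\otimes_{\Zp}A$, with Frobenius and Galois groups acting $A$-linearly. One has $(\Oun_A)^{\Gamma_\infty}=\cO_{\cE,A}$. Every $G$-bundle on $\Spec\fS_A$ is trivial, by Lang's theorem and Hensel's lemma.

Let $v$ be the valuation on $\tE$ with $v(u)=1$. If $H$ is a finite-dimensional $\F_p$-vector space and $y\in H\otimes_{\F_p}\tE$, then $v(y)$ denotes the least valuation of a coordinate of $y$ in a basis of $H$. This applies to matrices over $\tE_A$ when $pA=0$. We have $v(\phz(y))=p\,v(y)$, and $v(yy')\geq v(y)+v(y')$ for matrices.

All functors of $p$-adic Hodge theory are covariant. Hodge--Tate weights are the jumps of the filtration on $D_{\mathrm{dR}}$, so $\Zp(-1)$ has weight $1$.

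\section{Kisin lattices and period matrices}

In this section we recall what we need from integral $p$-adic Hodge theory and define the resolution. The quoted results on lattices concern $\GL_n$ only. The $G$-structure on a lattice turns out to be automatic (Lemma \ref{Gstructure}).

\subsection{Background on Kisin modules}

A \emph{Kisin module} is a finite free $\fS$-module $\fM$ with an isomorphism $\phi:\phz^*\fM[1/E]\cong\fM[1/E]$. It has \emph{height in $[a,b]$} if $E^b\fM\subset\phi(\phz^*\fM)\subset E^a\fM$. Let $H$ be a continuous representation of $\Gamma_K$ on a finite free $\Zp$-module. A \emph{Kisin lattice} for $H$ is an $\fS$-submodule $\fM\subset(H\otimes_{\Zp}\Oun)^{\Gamma_\infty}$ which is a Kisin module under $1\otimes\phz$ and satisfies $\fM\otimes_\fS\Oun=H\otimes_{\Zp}\Oun$.

\begin{thm}[Kisin]\label{kisin}\leavevmode
\begin{enumerate}
\item The functor $\fM\mapsto\fM\otimes_\fS\cO_\cE$ from Kisin modules to $\phz$-modules over $\cO_\cE$ is fully faithful. In particular, a Kisin lattice for $H$ is unique and functorial in $H$, and every Frobenius-fixed element of $\fM\otimes_\fS\cO_\cE$ lies in $\fM$.
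\item If $H[1/p]$ is crystalline with weights in $[a,b]$, then $H$ has a Kisin lattice $\fM$, of height in $[a,b]$. There is a functorial isomorphism
$$
(\phz^*\fM/E\phz^*\fM)[1/p]\cong D_{\mathrm{dR}}(H[1/p]),
$$
under which $\Fil^i$ is spanned by the image of $\phz^*\fM\cap\phi^{-1}(E^i\fM)$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Proposition 2.1.12]{Fcrystals}; see also \cite[Theorem 7.2]{BS}. For part (2), see \cite[Theorem 1.2.1]{KisinShimura} or \cite[Proposition 2.1.10]{Bartlett}.

Let $J\subset W(\tE^+)$ be the ideal generated by $u\cdot\phz^{-1}([\underline\zeta]-1)$. Modulo $p$, this generator has valuation $1+\frac{e}{p-1}$.

\begin{thm}[Gee--Liu--Savitt]\label{gls}
Let $H[1/p]$ be crystalline, and let $\fM$ be the Kisin lattice of $H$. For the diagonal action of $\Gamma_K$ on $H\otimes_{\Zp}W(\tE)$, one has $(\gamma-1)\fM\subset J\fM$ for all $\gamma\in\Gamma_K$.
\end{thm}

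For $p>2$ this comes from \cite[Corollary 4.10]{GLS}. In the form above, and for every $p$, it is the implication (1)$\Rightarrow$(2) of \cite[Theorem 2.1.12]{Bartlett}, where it is deduced directly from Kisin's construction. Some of these references assume that the weights are nonnegative. The general case follows by tensoring with a power of $\Zp(-1)$, whose Kisin lattice has rank one and Frobenius a unit multiple of $E$.

\subsection{Period matrices}

\begin{defn}\label{defperiod}
Let $A$ be a finite local $\La$-algebra and $\eta_A:\Gamma_K\to\GL_n(A)$ a continuous representation. A \emph{period matrix} for $\eta_A$ is an element $Y\in\GL_n(\Oun_A)$ such that
$$
\eta_A(\gamma)\,\gamma(Y)=Y\quad(\gamma\in\Gamma_\infty),\qquad C:=Y^{-1}\phz(Y)\in\GL_n(\fS_A[1/E]).
$$
We call $C$ its \emph{Frobenius matrix}. A \emph{Kisin lattice over $A$} is the $\fS_A$-span of the columns of a period matrix. It has \emph{height in $[a,b]$} if $E^{-a}C$ and $E^bC^{-1}$ have entries in $\fS_A$. We say that $Y$ is \emph{$G$-valued} if $Y\in G(\Oun_A)$.
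\end{defn}

If $A$ is flat over $\La$, a Kisin lattice over $A$ is the Kisin lattice of the underlying $\Zp$-representation. If $Y$ is $G$-valued, then $C\in G(\fS_A[1/E])$. The other $G$-valued period matrices of the same lattice are then the $Yg$ with $g\in G(\fS_A)$, and $Yg$ has Frobenius matrix $g^{-1}C\phz(g)$.

\begin{lemma}\label{Gstructure}
If $A$ is flat over $\La$ and $\eta_A$ takes values in $G(A)$, then any Kisin lattice over $A$ has a $G$-valued period matrix.
\end{lemma}

\begin{proof}
Because $G$ is reductive, the quotient $Q=G\backslash\GL_n$ is an affine $\La$-scheme \cite[Corollary 9.7.7]{Alper}. Its coordinate ring is a union of finite free $\La$-submodules stable under right translation. Let $f$ be a row vector whose entries form a basis of one of them, so that $f(xg)=f(x)\,r(g)$ for an algebraic representation $r$ of $\GL_n$.

Let $Y$ be any period matrix of the lattice, and put $w=f(Y)$. Since $f$ is left $G$-invariant, $w$ is fixed by $\Gamma_\infty$, so it has entries in $\cO_{\cE,A}$. Also $\phz(w)=w\,r(C)$. Row vectors over $\fS_A$ form a Kisin module under $x\mapsto\phz(x)\,r(C)^{-1}$, and $w$ is fixed by this operator. By Theorem \ref{kisin}(1), $w$ has entries in $\fS_A$.

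Hence the image of $Y$ in $Q$ is an $\fS_A$-point. The fiber of $\GL_n\to Q$ over this point is a $G$-bundle on $\Spec\fS_A$, so it has a section $g\in\GL_n(\fS_A)$. The period matrix $Yg^{-1}$ is $G$-valued.
\end{proof}

Next we read off the $p$-adic Hodge type from the Frobenius matrix. Suppose that $F$ is large. That a crystalline representation $\eta':\Gamma_K\to G(\La')$ has type $\mu$ means the following: for each algebraic representation $r$ of $G$ and each $\psi$, the filtration on the $\psi$-component of $D_{\mathrm{dR}}(r\circ\eta')$ jumps at the weights of $r\circ\mu_\psi$, counted with multiplicity. Let
$$
\iota_\psi:\fS_{\La'}[1/E]\longrightarrow F'(\!(t)\!)
$$
be the $\La'$-linear map given by $\psi$ on $W$ and by the expansion $u=\psi(\pi)+t$.

\begin{lemma}\label{type}
Let $F$ be large, let $\eta':\Gamma_K\to G(\La')$ be crystalline of type $\mu$, and let $C$ be the Frobenius matrix of a $G$-valued period matrix $Y$ for $\eta'$. Then, for every $\psi$,
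$$
\iota_\psi(C)\in G(F'[\![t]\!])\,\mu_\psi(t)\,G(F'[\![t]\!]).
$$
\end{lemma}

\begin{proof}
By the Cartan decomposition, this holds with some dominant cocharacter $\kappa$ in place of $\mu_\psi$. Let $\chi$ be a dominant weight, and let $r$ be a $G$-stable $\La$-lattice in the irreducible representation of $G_F$ of highest weight $\chi$. Then $r(Y)$ is a period matrix for $r\circ\eta'$, with Frobenius matrix $r(C)$. By Theorem \ref{kisin}, the jumps on the $\psi$-component of $D_{\mathrm{dR}}(r\circ\eta')$ are the exponents of the elementary divisors of $r(\iota_\psi(C))$. These are the weights of $r\circ\kappa$. Comparing the largest jumps gives $\langle\chi,\kappa\rangle=\langle\chi,\mu_\psi\rangle$. Since $\chi$ is arbitrary, $\kappa=\mu_\psi$.
\end{proof}

\subsection{The resolution and its points}

Let $R=\Rmu$. This is the reduced $\La$-flat quotient of the universal framed deformation ring of $\ebar$ whose $\La'$-points are the crystalline lifts of type $\mu$. Let $\eta:\Gamma_K\to G(R)$ be the universal lift. Put
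$$
d=\#\{(\psi,\alpha):\ \psi:K\to\overline F,\ \alpha\text{ a root of }G_{\overline F},\ \langle\alpha,\mu_\psi\rangle>0\},
$$
which is the dimension of the flag variety of type $\mu$.

\begin{thm}[{\cite[5.1.5]{Balaji}, \cite[\S3.3]{BG}}]\label{generic}
The local ring of $R[1/p]$ at any maximal ideal is regular of dimension $\dim G+d$.
\end{thm}

Let $a$ and $b$ be the least and the greatest weight of the $\mu_\psi$ on $\overline F^{\,n}$. The next result concerns only the composite $\Gamma_K\to\GL_n(R)$. We have dualized and twisted it to match our conventions.

\begin{thm}[{\cite[1.3, 1.5, 1.6.4]{PST}}]\label{kisinmoduli}
There is a projective $R$-scheme $\sL$ parametrizing the Kisin lattices for $\eta$ of height in $[a,b]$. In particular, for a finite local $\La$-algebra $A$, an $A$-point of $\sL$ is a $\La$-algebra map $R\to A$ together with such a lattice over $A$. The morphism $\sL[1/p]\to\Spec R[1/p]$ is a closed immersion.
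\end{thm}

\begin{defn}\label{defX}
Let $X=\Xmu$ be the scheme-theoretic closure of $\sL[1/p]$ in $\sL$, and let $\Theta:X\to\Spec R$ be the projection. We write $X_\F=X\otimes_\La\F$.
\end{defn}

Remark \ref{same} shows that this is the scheme of \cite{Levin}. The formation of $R$, $\sL$ and $X$ commutes with the base change $\La\to\La'$. Since $\Theta$ is proper, the closed points of $X$ lie over the closed point of $\Spec R$ and have finite residue fields.

\begin{prop}\label{points}\leavevmode
\begin{enumerate}
\item The morphism $\Theta[1/p]$ is an isomorphism.
\item For each closed point $x$ of $X$, one has $\dim\cO_{X_\F,x}\geq\dim G+d$.
\item Let $A$ be a finite local $\F$-algebra. Every $A$-point of $X$ comes by base change from an $A'$-point, for some reduced, finite, flat, local $\La$-algebra $A'$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the following standard fact. If $\cO$ is a complete local Noetherian $\La$-algebra with finite residue field, then $\cO[1/p]$ is Jacobson, and its closed points are those given by the homomorphisms $\cO\to\La'$.

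(1) Consider a homomorphism $R\to\La'$. By Theorem \ref{kisin}, the corresponding representation has a Kisin lattice of height in $[a,b]$, and this lattice is a module over the regular ring $\fS_{\La'}$. Being free over $\fS$, it is maximal Cohen--Macaulay, and therefore projective over $\fS_{\La'}$. It has constant rank $n$, as one sees after extending scalars to $\Oun$, so it is free. It thus defines a $\La'$-point of $\sL$. The closed subscheme $X[1/p]=\sL[1/p]$ therefore contains every closed point of the reduced Jacobson scheme $\Spec R[1/p]$, and the two are equal.

It follows that $X$ is reduced. Since $X$ is excellent and $\La$-flat, its completed local ring $\cO$ at a closed point $x$ is reduced and $\La$-flat. Hence the kernels of the homomorphisms $\cO\to\La'$ have intersection zero.

(2) In particular there is a homomorphism $\cO\to\La'$. It gives a closed point of $X[1/p]$ which specializes to $x$. By Theorem \ref{generic}, $\dim\cO_{X,x}\geq\dim G+d+1$.

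(3) An $A$-point centered at $x$ is a homomorphism $\cO\to A$ with open kernel $I$. Since $\cO$ is compact, finitely many of the above kernels have intersection $I'\subset I$. Take $A'=\cO/I'$.
\end{proof}

\begin{rmk}\label{same}
In \cite{Levin}, $\Xmu$ is defined as the closure of the generic fiber of a scheme $\sL_G$ of \emph{$G$-Kisin lattices} for $\eta$. These are the extensions to $\fS$ of the $G$-bundle over $\cO_\cE$ attached to $\eta$ whose pushout to $\GL_n$ is a Kisin lattice of height in $[a,b]$. Pushout makes $\sL_G$ a closed subscheme of $\sL$, because the affine Grassmannian of a reductive subgroup of $\GL_n$ is closed in that of $\GL_n$ \cite[Proposition 1.2.6]{Zhu}. A $G$-valued period matrix trivializes the $G$-bundle, and so defines such an extension. By Lemma \ref{Gstructure}, $\sL_G$ contains every $\La'$-point of $\sL$. Hence it contains the reduced Jacobson scheme $\sL[1/p]=\Spec R[1/p]$, and the two definitions agree.
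\end{rmk}

\section{Degeneration to affine Schubert varieties}

Lemma \ref{type} gives the position of a Frobenius matrix at each root of $E$. Modulo $\varpi$ these roots collide at $u=0$. In this section we show that the resulting point of the affine Grassmannian lies, scheme-theoretically, in a Schubert variety. We assume throughout that $F$ is large.

\subsection{Background on Schubert varieties}

Let $\Gr=LG/L^+G$ be the affine Grassmannian of $G_\F$, where $LG(A)=G(A(\!(u)\!))$ and $L^+G(A)=G(A[\![u]\!])$. We write $[g]\in\Gr(A)$ for the class of $g\in LG(A)$. For a dominant cocharacter $\lambda$, the Schubert variety $S(\lambda)$ is the closure of the $L^+G$-orbit of $[\lambda(u)]$, with its reduced structure.

\begin{thm}[{\cite{Faltings}, \cite[Theorem 8.4]{PRloop}}]\label{schubert}
If $p\nmid|\pi_1(G^{\mathrm{der}})|$, then $S(\lambda)$ is normal and Cohen--Macaulay.
\end{thm}

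If $\nu$ is dominant and minuscule, the stabilizer of $[\nu(u)]$ in $L^+G$ is the preimage of a parabolic subgroup of $G$. The orbit is then a flag variety of dimension $\langle2\rho,\nu\rangle$, and so equals $S(\nu)$. This needs no condition on $p$, and the same description of the orbit holds over $\La$.

\subsection{Colliding minuscule modifications}

Let $\nu_1,\dots,\nu_e$ be dominant minuscule cocharacters with sum $\lambda$. Let $\pi_1,\dots,\pi_e\in\varpi\La$ be distinct, and put $P=\prod_i(u-\pi_i)$. For a finite $\La$-algebra $A$, the $P$-adic completion of $A[u]$ is $A[\![u]\!]$. A homomorphism $A\to F'$ therefore induces maps $A[\![u]\!][1/P]\to F'(\!(u-\pi_i)\!)$.

\begin{prop}\label{degeneration}\leavevmode
\begin{enumerate}
\item The dimension of $S(\lambda)$ is $\langle2\rho,\lambda\rangle$. If $g\in G(\F(\!(u)\!))$ and $[g]\in S(\lambda)$, then
$$
g=g_0\,\nu_1(u)\,g_1\cdots\nu_e(u)\,g_e\qquad\text{with } g_i\in G(\overline\F[\![u]\!]).
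$$
In particular, $\Ad(g)$ and $\Ad(g)^{-1}$ have poles of order at most $e$.
\item Suppose that $S(\lambda)$ is normal. Let $A$ be a reduced finite flat $\La$-algebra, and let $g\in G(A[\![u]\!][1/P])$. Assume that, for every homomorphism $A\to F'$ and every $i$, the image of $g$ lies in
$$
G(F'[\![u-\pi_i]\!])\ \nu_i(u-\pi_i)\ G(F'[\![u-\pi_i]\!]).
$$
Then $[g\bmod\varpi]\in S(\lambda)(A/\varpi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gr^P$ be the Beilinson--Drinfeld Grassmannian of $G$-bundles on the $u$-line trivialized away from $P=0$. It is an ind-projective ind-scheme over $\La$ with special fiber $\Gr$, and in its definition one may replace the line by its $P$-adic completion (see \cite[\S3.1]{Zhu} and \cite[\S4]{BartlettG}).

Let $\widetilde M$ classify chains of $G$-bundles $\cP_0,\dots,\cP_e$ on the $u$-line, where $\cP_0$ is the trivial bundle and $\cP_i$ is a modification of $\cP_{i-1}$ of type $\nu_i$ along $u=\pi_i$. As the $\nu_i$ are minuscule, $\widetilde M$ is a tower of flag bundles. So it is smooth and projective over $\La$, with geometrically connected fibers of dimension $\langle2\rho,\lambda\rangle$. Let $m:\widetilde M\to\Gr^P$ send a chain to $\cP_e$.

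We first show that $m_\F$ maps $\widetilde M_\F$ birationally onto $S(\lambda)$. Let $U$ be the unipotent radical of the Borel subgroup, with root coordinates $(x_\alpha)_{\alpha>0}$. For dominant $\kappa$, the scheme-theoretic stabilizer of $[\kappa(u)]$ in $L^+U$ is defined by the conditions $u^{\langle\alpha,\kappa\rangle}\mid x_\alpha$. Put $\lambda_i=\nu_1+\dots+\nu_i$. Since $\langle\alpha,\lambda_i\rangle\leq\langle\alpha,\lambda\rangle$ for $\alpha>0$, the chain $([\lambda_i(u)])_i\in\widetilde M(\F)$ has the same stabilizer as its image $[\lambda(u)]$. So $m_\F$ identifies their $L^+U$-orbits. These have dimension $\langle2\rho,\lambda\rangle$, so the first orbit is dense in $\widetilde M_\F$, and $m_\F$ is birational onto the closure of the second. This closure is $L^+G$-stable, because $m_\F$ is $L^+G$-equivariant, and hence it is $S(\lambda)$. Part (1) follows, the factorization being obtained by lifting $[g]$ to $\widetilde M(\overline\F)$.

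For (2), let $M\subset\Gr^P$ be the scheme-theoretic image of $m$. We claim that $M_\F=S(\lambda)$ as schemes. Since $S(\lambda)$ is normal, the previous paragraph gives $m_*\cO_{\widetilde M_\F}=\cO_{S(\lambda)}$. Put $\mathcal A=m_*\cO_{\widetilde M}$, a coherent sheaf on $M$ containing $\cO_M$, and consider
$$
\cO_M/\varpi\longrightarrow\mathcal A/\varpi\longrightarrow m_*\cO_{\widetilde M_\F}=\cO_{S(\lambda)}.
$$
The composite is surjective, because $S(\lambda)$ is a closed subscheme of $M_\F$. The second map is injective, because $\widetilde M$ is $\La$-flat and $m_*$ is left exact. So the second map is bijective and the first is surjective. By Nakayama's lemma, the support of $\mathcal A/\cO_M$ misses the special fiber, and it is then empty because $M$ is proper. Thus $\cO_M=\mathcal A$, which proves the claim.

The element $g$ defines an $A$-point of $\Gr^P$. Each of the resulting $F'$-points lifts to $\widetilde M$, by making the modifications at the distinct points $\pi_1,\dots,\pi_e$ one at a time. Since $A$ embeds in a product of such fields $F'$, the $A$-point factors through $M$. Now reduce modulo $\varpi$.
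\end{proof}

\section{Local structure of the resolution}

In this section $\mu$ is minuscule. We determine the completed local rings of $X_\F$ (Theorem \ref{local}), and then deduce the theorems of the introduction.

\subsection{Two conditions on the special fiber}

Suppose that $F$ is large. Let $\nu_\psi$ be the dominant conjugate of $-\mu_\psi$. For each embedding $\sigma:W\to\La$, put $\lambda_\sigma=\sum_{\psi|_W=\sigma}\nu_\psi$, and let
$$
Z=\prod_\sigma S(\lambda_\sigma).
$$
Because $\mu$ is minuscule, $\dim Z=\sum_\psi\langle2\rho,\nu_\psi\rangle=d$.

For a finite $\La$-algebra $A$ we have $\fS_A=\prod_\sigma A[\![u]\!]$, and the $\sigma$-component of $E$ is $\prod_{\psi|_W=\sigma}(u-\psi(\pi))$. If $\varpi A=0$, an element $g\in G(\fS_A[1/E])$ thus has a class $[g]\in\prod_\sigma\Gr(A)$.

\emph{In \S4.1 and \S4.2 we assume that $F$ is large and that each $S(\lambda_\sigma)$ is normal.} Then $Z$ is normal, since $\F$ is perfect.

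\begin{prop}\label{conditions}
Let $A$ be a finite local $\F$-algebra, and let $(\eta_A,\fM_A)$ be an $A$-point of $X$. Then $\fM_A$ has a $G$-valued period matrix. For any such matrix $Y$, with Frobenius matrix $C$, the following hold.
\begin{enumerate}
\item $[C^{-1}]\in Z(A)$.
\item $v\bigl(Y^{-1}\eta_A(\gamma)\,\gamma(Y)-1\bigr)>\frac{e}{p-1}$ for all $\gamma\in\Gamma_K$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an $A'$-point $(\eta_{A'},\fM_{A'})$ as in Proposition \ref{points}(3). By Lemma \ref{Gstructure}, $\fM_{A'}$ has a $G$-valued period matrix $Y'$, and its image is one for $\fM_A$.

Since $Z$ is stable under $G(\fS_A)$, assertion (1) does not depend on the choice of $Y$. So we may take $Y$ to be the image of $Y'$. Let $C'$ be the Frobenius matrix of $Y'$. By Lemma \ref{type}, each $\sigma$-component of $(C')^{-1}$ satisfies the hypothesis of Proposition \ref{degeneration}(2), for the points $\psi(\pi)$ and the cocharacters $\nu_\psi$ with $\psi|_W=\sigma$. This gives (1).

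As a $\Qp$-representation, $\eta_{A'}[1/p]$ is a direct sum of crystalline representations. Theorem \ref{gls} gives $(\gamma-1)\fM_{A'}\subset J\fM_{A'}$. The image of $\fM_{A'}$ spans $\fM_A$ over $A$, and $\gamma$ is $A$-linear, so $(\gamma-1)\fM_A\subset J\fM_A$. Applying this to the columns of any period matrix $Y$ of $\fM_A$ shows that the valuation in (2) is at least $1+\frac{e}{p-1}$.
\end{proof}

\subsection{The tangent space estimate}

Fix $x\in X(\F)$ and a $G$-valued period matrix $\Ybar$ of its lattice. Let $\Cbar$ be the Frobenius matrix, and let $z=[\Cbar^{-1}]\in Z(\F)$. Consider the $\F$-vector spaces
$$
L_0=u^{e+1}L\quad\subset\quad L=\fg\otimes_{\F_p}k[\![u]\!]\quad\subset\quad\widetilde L=\fg\otimes_{\F_p}\tE,
$$
and put $s=\dim_\F L/L_0$.

\begin{thm}\label{local}
There is an isomorphism
$$
\widehat\cO_{X_\F,x}[\![t_1,\dots,t_s]\!]\ \cong\ \widehat\cO_{Z,z}[\![w_1,\dots,w_{s+\dim G}]\!].
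$$
\end{thm}

The proof needs two lemmas about the $\F$-linear operator
$$
\Phi=\Ad(\Cbar)\circ\phz=\Ad(\Ybar)^{-1}\circ\phz\circ\Ad(\Ybar)
$$
on $\widetilde L$. The first expression, together with Proposition \ref{degeneration}(1), gives
\begin{equation}\label{contract}
v(\Phi y)\geq p\,v(y)-e .
\end{equation}
The second expression, together with $\tE^{\phz=1}=\F_p$, gives
\begin{equation}\label{fixed}
\ker(1-\Phi)=\Ad(\Ybar)^{-1}\fg .
\end{equation}

\begin{lemma}\label{rigidity}
Let $(\eta_\eps,\fM_\eps)$ be an $\F[\eps]$-point of $X$ lifting $x$. If the constant matrix $\Ybar$ is a period matrix of $\fM_\eps$, then this point is the zero tangent vector.
\end{lemma}

\begin{proof}
Fix $\gamma\in\Gamma_K$, and write $\eta_\eps(\gamma)=(1+\eps c)\,\ebar(\gamma)$ with $c\in\fg$. Put $y=\Ad(\Ybar)^{-1}c$ and $B=\Ybar^{-1}\ebar(\gamma)\gamma(\Ybar)$. Then
$$
\Ybar^{-1}\eta_\eps(\gamma)\,\gamma(\Ybar)-1=(B-1)+\eps\,yB .
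$$
By Proposition \ref{conditions}(2), both $B-1$ and $yB$ have valuation greater than $\frac{e}{p-1}$. Hence $v(B^{-1})\geq0$ and $v(y)>\frac{e}{p-1}$. But $y=\Phi y$ by (\ref{fixed}), so if $y\neq0$ then (\ref{contract}) gives $v(y)\leq\frac{e}{p-1}$. Therefore $y=0$, and $\eta_\eps=\ebar$.

A map $R\to\F[\eps]$ is determined by the lift that it defines, so it is constant. The lattice is constant by hypothesis.
\end{proof}

\begin{lemma}\label{count}
The space $\cY=\{y\in\widetilde L: y-\Phi y\in L\}$ contains $L_0$, and
$$
\dim_\F\cY/L_0\leq s+\dim G.
$$
\end{lemma}

\begin{proof}
The operator $\Phi$ preserves $L[1/u]$. By (\ref{contract}), it maps $u^jL$ into $u^{j+1}L$ for every $j\geq e+1$. So $1-\Phi$ is bijective on $L_0$, with inverse $\sum_{i\geq 0}\Phi^i$. It follows that $L_0\subset\cY$, and that the kernel of $1-\Phi:\cY/L_0\to L/L_0$ is the image of $\ker(1-\Phi)$. By (\ref{fixed}), this has dimension at most $\dim G$.
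\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Put $\cO=\widehat\cO_{X_\F,x}$ and $\cO'=\cO[\![t_1,\dots,t_s]\!]$. By Proposition \ref{conditions}, the lattice over each $\cO/\mathfrak m_\cO^j$ has a $G$-valued period matrix. Since $G$ is smooth, we can choose these compatibly in $j$, starting from $\Ybar$. Call the resulting system $Y$.

The variables $t_i$ account for changes of basis. Choose $\xi_1,\dots,\xi_s\in L$ lifting a basis of $L/L_0$. Again by smoothness, there is an element $h\in G(\fS_\F[\![t_1,\dots,t_s]\!])$ with
$$
h\equiv1+\textstyle\sum_it_i\xi_i\pmod{(t_1,\dots,t_s)^2}.
$$
Then $Yh$ is a compatible system of $G$-valued period matrices over the Artinian quotients of $\cO'$. By Proposition \ref{conditions}(1), the inverses of their Frobenius matrices define a local homomorphism
$$
\widehat\cO_{Z,z}\longrightarrow\cO'.
$$
Let $\mathcal T$ be its relative tangent space. This is the space of $\F$-algebra maps $\tau:\cO'\to\F[\eps]$ whose restriction to $\widehat\cO_{Z,z}$ is constant.

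Under a tangent vector $\tau$, the matrix $Yh$ becomes $\Ybar(1+\eps y_\tau)$, where $y_\tau\in\widetilde L$ depends linearly on $\tau$. The inverse of its Frobenius matrix is
\begin{equation}\label{variation}
(1-\eps\,\phz(y_\tau))\,\Cbar^{-1}(1+\eps y_\tau)=\Cbar^{-1}\bigl(1+\eps(y_\tau-\Phi y_\tau)\bigr).
\end{equation}
Thus $\tau\in\mathcal T$ if and only if $y_\tau\in\cY$.

We claim that the map $\mathcal T\to\cY/L_0$ sending $\tau$ to $y_\tau$ is injective. Suppose that $y_\tau\in L_0$. Then $1+\eps y_\tau\in G(\fS_{\F[\eps]})$, so $\Ybar$ is also a period matrix of the lattice at $\tau$. By Lemma \ref{rigidity}, $\tau$ is constant on $\cO$. Hence $\eps y_\tau=\sum_i\tau(t_i)\xi_i$. As the $\xi_i$ are independent modulo $L_0$, all $\tau(t_i)$ vanish, and the claim follows.

By Lemma \ref{count}, $\dim\mathcal T\leq s+\dim G$. So there is a surjection
$$
\widehat\cO_{Z,z}[\![w_1,\dots,w_{s+\dim G}]\!]\longrightarrow\cO'.
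$$
Since $Z$ is a normal variety of dimension $d$, the source is a domain of dimension $d+s+\dim G$. By Proposition \ref{points}(2), the target has at least this dimension. Therefore the kernel is zero.
\end{proof}

\subsection{Consequences for crystalline deformation rings}

We now drop the standing assumptions of \S4.1.

\begin{thm}\label{main}
Let $\mu$ be minuscule, and suppose that $p\nmid|\pi_1(G^{\mathrm{der}})|$. Then $\Xmu$ is normal and $\Xmu\otimes_\La\F$ is reduced. In fact, both schemes are normal and Cohen--Macaulay.
\end{thm}

\begin{proof}
Let $x$ be a closed point of $X$. We show that $X_\F$ is normal and Cohen--Macaulay at $x$. Both properties descend along faithfully flat maps, so we may enlarge $F$ and assume that $F$ is large and that $x\in X(\F)$. By Theorem \ref{schubert}, the assumptions of \S4.1 hold, and $\widehat\cO_{Z,z}$ is normal and Cohen--Macaulay. By Theorem \ref{local}, so is $\widehat\cO_{X_\F,x}[\![t_1,\dots,t_s]\!]$, and hence so is $\cO_{X_\F,x}$.

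Every point of $X$ specializes to a closed point. So $X_\F$ is normal and Cohen--Macaulay, and $X$ is Cohen--Macaulay because it is $\La$-flat. The generic fiber of $X$ is regular, by Theorem \ref{generic} and Proposition \ref{points}(1), and the special fiber is reduced. Hence $X$ is regular in codimension one, and it is normal by Serre's criterion.
\end{proof}

\begin{thm}\label{unramified}
Let $\mu$ be minuscule, let $K/\Qp$ be unramified, and let $p>3$. If $\Rmu$ is nonzero, it is formally smooth over $\La$.
\end{thm}

\begin{proof}
We may enlarge $F$ freely, and we take it to be large. Since $e=1$, each $S(\lambda_\sigma)$ is a flag variety. So $Z$ is smooth, and \S4.2 applies with no condition on $\pi_1$. Theorem \ref{local} shows that $X_\F$ is regular.

It suffices to show that the fiber $X_0$ of $\Theta$ over the closed point is $\Spec\F$. Indeed, $\Theta$ is then finite, and so is a closed immersion by Nakayama's lemma. It is an isomorphism because $R$ is $\La$-flat and $\Theta[1/p]$ is an isomorphism. Then $R/\varpi$ is regular with residue field $\F$, so $R$ is a power series ring over $\La$. Now $X_0$ is nonempty. Since we may enlarge $\F$, it is enough to prove that $X_0$ has at most one $\F$-point, and no nonzero tangent vector there.

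Let $\Ybar$ and $\Ybar g$ be $G$-valued period matrices of two $\F$-points, with Frobenius matrices $\Cbar$ and $\Cbar'$. The element $g$ is fixed by $\Gamma_\infty$, so $g\in G(\fS_\F[1/u])$, and
$$
\phz(g)=\Cbar^{-1}g\,\Cbar'.
$$
By Proposition \ref{degeneration}(1), $p\,v(\Ad g)\geq v(\Ad g)-2$. As $p>3$ and $v(\Ad g)$ is an integer, $v(\Ad g)\geq0$. For a character $\chi$ of $G$, the same proposition shows that $\chi(\Cbar^{-1}\Cbar')$ is a unit of $\fS_\F$. So $p\,v(\chi(g))=v(\chi(g))$, that is, $v(\chi(g))=0$. Consequently the Cartan invariant of each $\sigma$-component of $g$ pairs nonnegatively with all roots and all characters of $G$. These form a set which is stable under negation and spans $X^*(T)\otimes\mathbb Q$, so the Cartan invariants vanish. Hence $g\in G(\fS_\F)$, and the two points coincide.

A tangent vector to $X_0$ at this point has a period matrix $\Ybar(1+\eps y)$ with $y\in\widetilde L$. Its representation is constant, so $1+\eps y$ is fixed by $\Gamma_\infty$ and $y\in L[1/u]$. Since $Z$ is a flag variety, each of its tangent vectors at $z$ has the form $(1+\eps\ell)z$ with $\ell\in L$. By Proposition \ref{conditions}(1) and (\ref{variation}),
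$$
y-\Phi y\in\Ad(\Cbar)L+L\subset u^{-1}L .
$$
If $v(y)\leq-1$, this gives $v(\Phi y)\geq v(y)$. Then $p\,v(y)=v(\Ad(\Cbar)^{-1}\Phi y)\geq v(y)-1$, which is impossible for $p>2$. So $y\in L$, and the tangent vector is zero.
\end{proof}

\end{document}
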